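\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakS}{\mathfrak{S}}

\begin{document}

\title{The largest class number of a pseudo-Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The class number of an automorphism of a group $G$ counts the conjugacy classes of $\Aut(G)$ that merge with its own in the abstract commensurator of $G$. For pseudo-Anosov automorphisms of a closed orientable surface group of genus $g$, Dahmani and Mj bounded it by $((168(g-1))!)^{2g}$. We determine the optimal bound in every genus: it is the largest number of genus $g$ surface subgroups in a cocompact Fuchsian group that is not a triangle group. For large $g$ this maximum is reached by the group of signature $(0;2,2,2,3)$, and it is asymptotic to $\frac{2\sqrt6}{\pi}\,(12(g-1)/e)^{2g-2}$. In genus two it equals $138$.
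\end{abstract}

\maketitle

\section{Introduction: commensurated conjugacy and subgroup growth}

The \emph{abstract commensurator} $\Comm(G)$ of a group $G$ consists of the isomorphisms between finite index subgroups of $G$, two of them being identified when they coincide on a smaller finite index subgroup. Automorphisms that are not conjugate in $\Aut(G)$ may become conjugate in $\Comm(G)$. Following Dahmani and Mj \cite{DM}, we call two automorphisms \emph{commensurably conjugate} if their images in $\Comm(G)$ are conjugate. The \emph{class number} $h(\phi)$ of $\phi\in\Aut(G)$ is the number of $\Aut(G)$-conjugacy classes of automorphisms commensurably conjugate to $\phi$. The name comes from $G=\bbZ^2$, where the class number of a hyperbolic matrix counts the ideal classes of a real quadratic order, and can be arbitrarily large.

From now on, $G$ is the fundamental group of a closed orientable surface of genus $g\geq 2$. An automorphism of $G$ is \emph{pseudo-Anosov} if its mapping class is; it may reverse the orientation. The main theorem of \cite{DM} is that such an automorphism satisfies
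\[ h(\phi)\leq ((168(g-1))!)^{2g}. \]
Thus there is a largest class number $h_g$ among the pseudo-Anosov automorphisms of $G$. Dahmani and Mj show that $h_3\geq 2$. They expect their bound to be improvable, and suggest that the best one should come from the subgroup growth of some orbifolds.

\begin{question*}
What is $h_g$, and how does it grow with $g$?
\end{question*}

By a \emph{Fuchsian group} we mean a cocompact discrete subgroup of $\PSL_2(\bbR)$. It is a \emph{triangle group} if its quotient orbifold is a sphere with three cone points. For a Fuchsian group $\Delta$, let $\calS_g(\Delta)$ be the set of its finite index subgroups isomorphic to $G$, and let $s_g(\Delta)$ be their number. Our first result gives the optimal bound in each genus.

\begin{thm}\label{theo;exact}
For every $g\geq 2$,
\[ h_g=\max\,\{\, s_g(\Delta) : \Delta \text{ is a Fuchsian group that is not a triangle group}\,\}. \]
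Infinitely many pseudo-Anosov automorphisms of $G$, no two of them commensurably conjugate, have class number $h_g$.
\end{thm}

Only finitely many signatures contribute to the maximum, so $h_g$ is given by a finite computation in symmetric groups. To evaluate it, consider the Fuchsian group
\[ \Delta_0=\langle a,b,c,d \mid a^2=b^2=c^2=d^3=abcd=1\rangle, \]
and write $p(n)$ for the number of partitions of $n$.

\begin{thm}\label{theo;asymptotic}
For every $g\geq 2$ one has $h_g\leq n\,p(n)\,(n!)^{1/6}$, where $n=12(g-1)$. For all sufficiently large $g$, the number $h_g$ equals the number $s_g(\Delta_0)$ of torsion-free subgroups of index $12(g-1)$ in $\Delta_0$. As $g\to\infty$,
\[ h_g=\frac{2\sqrt6}{\pi}\left(\frac{12(g-1)}{e}\right)^{2g-2}\bigl(1+O(1/g)\bigr). \]
\end{thm}

So $\log h_g\sim 2g\log g$, whereas the logarithm of the bound of \cite{DM} is asymptotic to $336\,g^2\log g$. In genus two that bound exceeds $10^{1200}$, and the exact value can be found by hand.

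\begin{thm}\label{theo;genustwo}
One has $h_2=s_2(\Delta_0)=138$.
\end{thm}

We do not compute the threshold in Theorem \ref{theo;asymptotic}. For the finitely many genera $g\geq3$ below it, Theorem \ref{theo;exact} applies, but we have not proved that $\Delta_0$ is the maximizing group.

Several ingredients come from earlier work. The idea of bounding $h(\phi)$ by the number of surface subgroups in one orbifold group is that of \cite{DM}, where the orbifold is obtained from hyperbolic $3$-manifolds. We obtain it from the invariant foliations, as Calegari, Sun and Wang \cite[Theorem 3.1]{CSW} and Masai \cite{Masai} do for the minimal element of a fibered commensurability class. Our counting follows the method of Liebeck and Shalev \cite{LiSh}, and uses a character bound of Fomin and Lulov \cite{FL}; see also M\"uller and Schlage-Puchta \cite{MSP}. Belolipetsky, Gelander, Lubotzky and Shalev \cite[Theorem 1.7]{BGLS} proved a subgroup growth bound that is uniform over all Fuchsian groups. Inserted in the argument of \cite{DM}, it would give $h_g\leq (Cg)^{2g-2}$ for an unspecified constant $C$. These results give no lower bound on $h_g$, because different subgroups can yield conjugate automorphisms. We describe exactly when this happens, and construct automorphisms for which it never does.

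\medskip

\paragraph{\bf Summary of the paper.} Section 2 expresses the class number as a number of orbits of a centralizer. In Section 3 we attach a Fuchsian group to a pseudo-Anosov, and obtain an exact formula for its class number (Proposition \ref{prop;formula}). In Section 4 we produce automorphisms whose centralizer acts trivially, and deduce Theorem \ref{theo;exact}. Section 5 contains the counting that proves Theorem \ref{theo;asymptotic}. Genus two is treated in Section 6.

\section{Conjugates of a surface group in its commensurator}

This section translates the class number into a count of subgroups of $\Comm(G)$. The outcome is Lemma \ref{lem;orbits}, which holds for every automorphism.

Roots are unique in $G$, so $\Aut(G)$ embeds in $\Comm(G)$. We also identify $G$ with its group of inner automorphisms, so that $G<\Aut(G)<\Comm(G)$. If $c\in\Comm(G)$ is represented by $\alpha:A\to B$, then $cxc^{-1}=\alpha(x)$ for all $x\in A$. Therefore two elements of $\Comm(G)$ that act in the same way, by conjugation, on a finite index subgroup of $G$ are equal. In particular, the normalizer of $G$ in $\Comm(G)$ is $\Aut(G)$.

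Let $\calX$ be the set of conjugates of $G$ in $\Comm(G)$.

\begin{lemma}\label{lem;conjugates}
A subgroup $H<\Comm(G)$ belongs to $\calX$ if and only if it is isomorphic to $G$ and $H\cap G$ has finite index in both $H$ and $G$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Conversely, let $\beta:G\to H$ be an isomorphism, and let $A$ be a finite index normal subgroup of $G$ with $\beta(A)<G$. Then $\beta|_A$ defines an element $c\in\Comm(G)$. For $x\in G$ and $y\in A$, both $cxc^{-1}$ and $\beta(x)$ conjugate $\beta(y)$ to $\beta(xyx^{-1})$. Hence $cxc^{-1}=\beta(x)$, and $H=cGc^{-1}$.
\end{proof}

For $\phi\in\Aut(G)$, let $Z(\phi)$ be its centralizer in $\Comm(G)$, and let $\calX^\phi$ be the set of members of $\calX$ normalized by $\phi$.

\begin{lemma}\label{lem;orbits}
The class number of $\phi$ is the number of orbits of $Z(\phi)$, acting by conjugation on $\calX^\phi$.
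\end{lemma}

\begin{proof}
Let $E$ be the set of $c\in\Comm(G)$ such that $c^{-1}\phi c\in\Aut(G)$. Two elements $c,c'\in E$ give $\Aut(G)$-conjugate automorphisms if and only if $c'\in Z(\phi)\,c\,\Aut(G)$. So $h(\phi)$ is the cardinality of $Z(\phi)\backslash E/\Aut(G)$. Since $\Aut(G)$ is the normalizer of $G$, the map $c\mapsto cGc^{-1}$ induces a $Z(\phi)$-equivariant bijection from $E/\Aut(G)$ to $\calX^\phi$.
\end{proof}

\section{Pseudo-Anosov automorphisms and their orbifolds}

We now show that, for a pseudo-Anosov $\phi$, both $\calX^\phi$ and $Z(\phi)$ can be read off from the invariant foliations. Lemma \ref{lem;symmetries} describes the symmetries of these foliations, and Lemma \ref{lem;rigidity} shows that they account for all commensurated conjugacies.

We use the following classical facts on a closed orientable surface of genus at least two.
\begin{enumerate}[(P1)]
\item Two homotopic orientation-preserving pseudo-Anosov homeomorphisms are conjugate by a homeomorphism isotopic to the identity. The stable and unstable foliations of a pseudo-Anosov each carry a unique transverse measure up to scale \cite[Expos\'e 12]{FLP}.
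\item The stretch factors of the pseudo-Anosov homeomorphisms of the surface are bounded away from $1$ \cite[Chapter 14]{FM}.
\end{enumerate}

Let $\phi\in\Aut(G)$ be pseudo-Anosov, and let $f_\phi$ be a pseudo-Anosov homeomorphism in its mapping class. Let $X$ be the universal cover of the surface, equipped with the lifts of the two measured foliations of $f_\phi$. They define a singular flat metric and a holomorphic quadratic differential $q$ on $X$. The underlying complex structure identifies $X$ with $\bbH^2$.

Let $\Lambda$ be the group of homeomorphisms $u$ of $X$ that preserve each of the two foliations, and multiply their transverse measures by $\lambda(u)$ and $\lambda(u)^{-1}$ respectively, for some $\lambda(u)>0$. Let $F$ be the kernel of $\lambda:\Lambda\to\bbR_{>0}$, and let $\Delta_\phi$ be the orientation-preserving subgroup of $F$. The group $\Delta_\phi$ contains the deck group $G$.

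\begin{lemma}\label{lem;symmetries}
\begin{enumerate}
\item The group $F$ acts on $\bbH^2$ by isometries, and contains $G$ with finite index. The group $\Delta_\phi$ is Fuchsian, and is not a triangle group.
\item The quotient $\Lambda/F$ is infinite cyclic.
\item Conjugation defines an embedding $\Lambda\to\Comm(G)$, which is the identity on $G$, and whose image contains $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In flat coordinates, an element of $F$ has the form $(s,t)\mapsto(\pm s+s_0,\pm t+t_0)$. It is conformal or anticonformal, hence an isometry of $\bbH^2$. The group $F$ preserves the set of singular points, which is non-empty and consists of finitely many $G$-orbits. The stabilizer of a singular point is finite, because an element of $F$ that fixes all its prongs is the identity. Thus $[F:G]<\infty$, and $\Delta_\phi$ is Fuchsian.

The differential $q$ is $\Delta_\phi$-invariant. It descends to a non-zero quadratic differential of finite area on $X/\Delta_\phi$, holomorphic away from the cone points, and thus with at most simple poles at these points. A non-zero quadratic differential on the sphere has at least four poles, counted with multiplicity. So $\Delta_\phi$ is not a triangle group.

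(2) Let $K<G$ be a characteristic finite index subgroup of $F$. It is normal in $\Lambda$. Each $u\in\Lambda\setminus F$ descends to a pseudo-Anosov homeomorphism of the closed surface $X/K$, with stretch factor $\lambda(u)^{\pm1}$. By (P2), $\lambda(\Lambda)$ is discrete. It is non-trivial, since $\Lambda$ contains the lifts of $f_\phi$.

(3) Conjugation by $u\in\Lambda$ restricts to an automorphism of $K$, which gives the homomorphism. A suitable lift of $f_\phi$ is sent to $\phi$. An element $u$ of the kernel centralizes a finite index subgroup $K'$ of $G$, so it descends to a homeomorphism of $X/K'$ homotopic to the identity. This homeomorphism is not pseudo-Anosov, hence $u\in F$. An isometry of $\bbH^2$ that centralizes a cocompact group is trivial, so $u=1$.
\end{proof}

We henceforth regard $\Lambda$ as a subgroup of $\Comm(G)$.

\begin{lemma}\label{lem;rigidity}
Let $c\in\Comm(G)$ be such that $\psi=c^{-1}\phi c$ lies in $\Aut(G)$. Then $\psi$ is pseudo-Anosov, with the same stretch factor as $\phi$, and $cGc^{-1}<\Delta_\phi$. If $\psi=\phi$, then $c\in\Lambda$.
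\end{lemma}

\begin{proof}
Represent $c$ by $\alpha:A\to B$, with $A$ characteristic in $G$. Then $\phi=c\psi c^{-1}$ normalizes $B=cAc^{-1}$, and $\alpha\circ\psi=\phi\circ\alpha$ on $A$. The restriction $\phi|_B$ is pseudo-Anosov, hence so is $\psi|_A$. Periodic and reducible classes lift to periodic and reducible classes, so $\psi$ is pseudo-Anosov. Let $X'$ be the universal cover equipped with the measured foliations of a representative $f_\psi$. If $\psi=\phi$, we take $f_\psi=f_\phi$ and $X'=X$.

By the Dehn--Nielsen--Baer theorem, $\alpha$ is induced by a homeomorphism $k:X'/A\to X/B$. Up to homotopy, $k$ conjugates the lift of $f_\psi$ given by $\psi|_A$ to the lift of $f_\phi$ given by $\phi|_B$. By (P1), after an isotopy of $k$, it conjugates the squares of these two lifts exactly. Thus the stretch factors agree, and $k$ sends the stable and unstable foliations of $X'/A$ to those of $X/B$. By (P1) again, it multiplies each transverse measure by a constant.

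Let $\tilde k:X'\to X$ be the lift of $k$ such that $\tilde kx\tilde k^{-1}=\alpha(x)$ for $x\in A$. For any $x\in G$, the homeomorphism $\tilde kx\tilde k^{-1}$ preserves the orientation and both measured foliations of $X$, so it lies in $\Delta_\phi$. It acts on $B$ by conjugation in the same way as $cxc^{-1}$, so the two are equal in $\Comm(G)$. This proves that $cGc^{-1}<\Delta_\phi$.

Assume that $\psi=\phi$. The isomorphic subgroups $A$ and $B$ have the same index in $G$, by Euler characteristic, so $X/A$ and $X/B$ have the same flat area. The two constants above therefore have product $1$. Hence $\tilde k\in\Lambda$, and its image in $\Comm(G)$ is $c$.
\end{proof}

\begin{prop}\label{prop;formula}
The class number of a pseudo-Anosov $\phi$ is the number of orbits of the centralizer of $\phi$ in $\Lambda$ on the set
\[ \{H\in\calS_g(\Delta_\phi) : \phi H\phi^{-1}=H\}. \]
In particular, $h(\phi)\leq s_g(\Delta_\phi)$.
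\end{prop}

\begin{proof}
By Lemma \ref{lem;rigidity}, $Z(\phi)<\Lambda$, and each member of $\calX^\phi$ is contained in $\Delta_\phi$. By Lemma \ref{lem;conjugates}, the members of $\calX$ contained in $\Delta_\phi$ are exactly those of $\calS_g(\Delta_\phi)$. So the displayed set is $\calX^\phi$, and Lemma \ref{lem;orbits} applies.
\end{proof}

\section{Recipe for large class numbers}

Here we prove Theorem \ref{theo;exact}. Replacing $\phi$ by a power makes it normalize all of $\calS_g(\Delta_\phi)$. This is not enough, because the power still commutes with $\phi$, which may permute these subgroups. We remove such symmetries by composing with an inner automorphism, chosen with the help of the following lemma.

\begin{lemma}\label{lem;vector}
Let $V$ be a finite-dimensional vector space over the prime field $\bbF_\ell$. Let $Q<\GL(V)$ have a central cyclic subgroup $\langle z\rangle$ of index dividing $m$. If $\ell>m^2+\dim V$, then some $v\in V$ has trivial stabilizer in $Q$.
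\end{lemma}

\begin{proof}
Let $P$ be the minimal polynomial of $z$. Consider the following proper subspaces of $V$:
\begin{itemize}
\item the kernels of $(P/P_i)(z)$, for $P_i$ a monic irreducible factor of $P$;
\item the fixed spaces of the elements $w\in Q\setminus\{1\}$ such that $w^m=1$.
\end{itemize}
There are at most $\dim V$ subspaces of the first kind. Two solutions of $w^m=1$ in the same coset of $\langle z\rangle$ differ by an element of $\langle z\rangle$ of order dividing $m$, so there are at most $m^2$ subspaces of the second kind. Fewer than $\ell$ proper subspaces cannot cover $V$. Choose $v$ outside all of them.

A polynomial in $z$ that kills $v$ is divisible by $P$, so a power of $z$ that fixes $v$ is trivial. If $w\in Q$ fixes $v$, then so does $w^m\in\langle z\rangle$. Hence $w^m=1$, and then $w=1$ by the choice of $v$.
\end{proof}

\begin{prop}\label{prop;saturate}
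For every pseudo-Anosov $\phi\in\Aut(G)$, there are $x\in G$ and $N\geq1$ such that
\[ h(x\phi^{jN})=s_g(\Delta_\phi)\qquad\text{for all } j\geq1. \]
\end{prop}

\begin{proof}
We keep the notation of Section 3. Let $K$ be the intersection of all subgroups of $F$ of index $[F:G]$. It is a closed orientable surface group, has finite index in $F$, is normal in $\Lambda$, and lies in every member of $\calS_g(\Delta_\phi)$.

By Lemma \ref{lem;symmetries}, $\Lambda/K$ is an extension of $\bbZ$ by a finite normal subgroup. It therefore has a central infinite cyclic subgroup, of some finite index $m$. Choose a prime $\ell>m^2+\dim H_1(K;\mathbb{Q})$, and put $V=H_1(K;\bbF_\ell)=K/K'$, where $K'=K^\ell[K,K]$. Apply Lemma \ref{lem;vector} to the image of $\Lambda/K$ in $\GL(V)$. We get $v\in V$ such that every element of $\Lambda$ fixing $v$ acts trivially on $V$. Let $x\in K$ represent $v$.

The group $\Lambda/K'$ is also an extension of $\bbZ$ by a finite normal subgroup, so its center has finite index. Choose $N\geq 1$ such that $\phi^N$ is central in $\Lambda/K'$, and let $\theta=x\phi^{jN}$. This automorphism of $G$ is represented by $f_\phi^{jN}$. It is thus pseudo-Anosov, with the same groups $\Lambda$, $F$ and $\Delta_\theta=\Delta_\phi$.

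Let $u\in\Lambda$ commute with $\theta$. Modulo $K'$, it commutes with $x$. So $u$ fixes $v$, and acts trivially on $V$. For every $y\in F$, the commutator $[u,y]$ is then an element of $F$ that acts trivially on $V$.

The finite group $F/K$ acts faithfully by isometries on the closed hyperbolic surface $X/K$. Since $\ell\geq3$, it acts faithfully on $V=H_1(X/K;\bbF_\ell)$. Indeed, an orientation-reversing element changes the sign of the intersection form, and for orientation-preserving elements this is Serre's classical lemma \cite[Chapter 6]{FM}. Consequently $[u,y]\in K$ for all $y\in F$. It follows that $u$ normalizes every subgroup between $K$ and $F$, and in particular every member of $\calS_g(\Delta_\phi)$.

Taking $u=\theta$, we see that $\theta$ normalizes all members of $\calS_g(\Delta_\phi)$. Letting $u$ vary, we see that the orbits of the centralizer of $\theta$ are singletons. Proposition \ref{prop;formula} gives $h(\theta)=s_g(\Delta_\phi)$.
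\end{proof}

\begin{lemma}\label{lem;existence}
Let $\Delta$ be a Fuchsian group that is not a triangle group, and that contains $G$ with finite index. Then there is a pseudo-Anosov $\phi\in\Aut(G)$ such that $\Delta$ is a finite index subgroup of $\Delta_\phi$.
\end{lemma}

\begin{proof}
Remove the cone points from $\bbH^2/\Delta$. The result is a sphere with at least four punctures, a torus with at least one, or a surface of genus at least two. It carries a pseudo-Anosov homeomorphism \cite{Th}, and after taking a power we may assume that each puncture is fixed. This is a homeomorphism of the orbifold, so it lifts to a homeomorphism of $\bbH^2$ normalizing $\Delta$. A power of the lift normalizes $G$, because $\Delta$ has finitely many subgroups of each finite index. Let $\phi$ be the resulting automorphism of $G$.

A $k$-pronged puncture at a cone point of order $m$ lifts to points with $km\geq2$ prongs. The induced homeomorphism of $\bbH^2/G$ is therefore pseudo-Anosov. Its measured foliations, lifted to $\bbH^2$, are $\Delta$-invariant. So $G<\Delta<\Delta_\phi$.
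\end{proof}

\begin{proof}[Proof of Theorem \ref{theo;exact}]
By Proposition \ref{prop;formula} and Lemma \ref{lem;symmetries}(1), each class number is at most $s_g(\Delta)$ for some Fuchsian group $\Delta$ that is not a triangle group. Conversely, let $\Delta$ be such a group with $s_g(\Delta)>0$, and identify $G$ with a member of $\calS_g(\Delta)$. Lemma \ref{lem;existence} and Proposition \ref{prop;saturate} provide pseudo-Anosov automorphisms $x\phi^{jN}$, for $j\geq1$, of class number $s_g(\Delta_\phi)\geq s_g(\Delta)$. Their stretch factors are distinct, so no two are commensurably conjugate, by Lemma \ref{lem;rigidity}. Finally, only finitely many signatures have $s_g(\Delta)>0$ (see the beginning of Section 5), so the maximum exists. Choosing a $\Delta$ that attains it proves both assertions.
\end{proof}

\section{Counting surface subgroups}

The proof of Theorem \ref{theo;asymptotic} has two steps. Corollary \ref{coro;others} bounds $s_g(\Delta)$ uniformly in $\Delta$, and Proposition \ref{prop;count} estimates $s_g(\Delta_0)$ precisely.

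Let $\Delta$ have signature $(\gamma;m_1,\dots,m_r)$, with standard elliptic generators $x_1,\dots,x_r$, and put
\[ \mu=2\gamma-2+\sum_{i=1}^r\Bigl(1-\frac1{m_i}\Bigr). \]
The members of $\calS_g(\Delta)$ are the torsion-free subgroups of index $n=(2g-2)/\mu$. There are none unless $n$ is an integer divisible by every $m_i$, which we assume. Since $\mu\leq 2g-2$, the numbers $\gamma$ and $r$ are bounded in terms of $g$. So is $n$, by Hurwitz's bound $\mu\geq 1/42$, and hence so are the $m_i$.

Let $C_m$ be the class of permutations in $\frakS_n$ whose cycles all have length $m$. Let $T_n$ be the number of homomorphisms $\Delta\to\frakS_n$ that send each $x_i$ into $C_{m_i}$, and let $U_n$ be the number of transitive ones among them. Every element of finite order in $\Delta$ is conjugate to a power of some $x_i$, so these are the actions with torsion-free point stabilizers. Therefore
\begin{equation}\label{eq;transitive}
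s_g(\Delta)=\frac{U_n}{(n-1)!}\leq\frac{T_n}{(n-1)!}.
\end{equation}
The formula of Frobenius expresses $T_n$ as a sum over the irreducible characters of $\frakS_n$:
\begin{equation}\label{eq;frobenius}
T_n=(n!)^{2\gamma-1}\sum_\chi\frac{\prod_{i=1}^r|C_{m_i}|\,\chi(C_{m_i})}{\chi(1)^{2\gamma-2+r}}.
\end{equation}

We use two estimates on characters. The first is the theorem of Fomin and Lulov \cite{FL}: for $m$ dividing $n$ and $\chi$ irreducible,
\begin{equation}\label{eq;FL}
|\chi(C_m)|\leq\frac{(n/m)!\,m^{n/m}}{(n!)^{1/m}}\,\chi(1)^{1/m}=\frac{(n!)^{1-1/m}}{|C_m|}\,\chi(1)^{1/m}.
\end{equation}
The second is due to Liebeck and Shalev \cite[Proposition 2.5]{LiSh}. Write $\chi_\nu$ for the character of a partition $\nu$ of $n$, and $\nu_1,\nu_1'$ for the lengths of its first row and column. For a fixed integer $A\geq1$ and a fixed $s>0$,
\begin{equation}\label{eq;LS}
\sum_{\nu:\ \nu_1,\nu'_1\leq n-A}\chi_\nu(1)^{-s}=O(n^{-As}).
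\end{equation}

\begin{lemma}\label{lem;signatures}
If $\Delta$ is not a triangle group and $\mu<1/2$, then either its signature is $(0;2,2,2,m)$ with $m\geq3$, and $\mu=\frac12-\frac1m$, or it is $(0;2,2,3,m)$ with $m\in\{3,4,5\}$, and $\mu=\frac23-\frac1m$.
\end{lemma}

\begin{proof}
If $\gamma\geq1$ or $r\geq5$, then $\mu>0$ forces $\mu\geq1/2$. If $\gamma=0$ and $r=4$, the condition reads $3/2<\sum 1/m_i<2$, and its solutions are the listed ones.
\end{proof}

For positive integers $n$, set $B_g(n)=n\,p(n)\,(n!)^{(2g-2)/n}$. This is an increasing function of $n$, since $(n!)^{1/n}$ is.

\begin{lemma}\label{lem;uniform}
With $n=(2g-2)/\mu$, one has $s_g(\Delta)\leq B_g(n)$.
\end{lemma}

\begin{proof}
Inserting \eqref{eq;FL} in \eqref{eq;frobenius} gives
\[ T_n\leq(n!)^{\mu+1}\sum_\chi\chi(1)^{-\mu}\leq p(n)\,(n!)^{\mu+1}. \]
We conclude with \eqref{eq;transitive}.
\end{proof}

\begin{coro}\label{coro;others}
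One has $s_g(\Delta_0)\leq B_g(12(g-1))$. If $\Delta$ is neither a triangle group nor isomorphic to $\Delta_0$, then
\[ s_g(\Delta)\leq B_g(8(g-1))=\left(\frac{8(g-1)}{e}\right)^{2g-2}e^{O(\sqrt g)}. \]
\end{coro}

\begin{proof}
By Lemma \ref{lem;signatures}, $\mu=1/6$ for $\Delta_0$, and $\mu\geq1/4$ in the other cases. The last equality follows from Stirling's formula and $p(n)\leq e^{\pi\sqrt{2n/3}}$.
\end{proof}

We turn to $\Delta_0$. A torsion-free subgroup of index $n$ in $\Delta_0$ is an orientable surface group of Euler characteristic $-n/6$, so $12$ divides $n$. The next two proofs specialize the method of \cite{LiSh}, keeping track of the error term.

\begin{lemma}\label{lem;charactersum}
As $n\to\infty$ through multiples of $12$,
\[ \sum_\chi\frac{\chi(C_2)^3\chi(C_3)}{\chi(1)^2}=2+O(1/n). \]
\end{lemma}

\begin{proof}
Both classes consist of even permutations, so conjugate partitions contribute equally. The trivial and sign characters contribute $2$.

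Let $\nu_1=n-j$, with $1\leq j\leq12$. The number of such partitions is bounded. By the hook formula, $\chi_\nu(1)$ is at least a positive constant times $n^j$. By the Jacobi--Trudi formula, $\chi_\nu$ is a signed sum of boundedly many permutation characters, each given by the action on tuples of disjoint subsets of $\{1,\dots,n\}$ with prescribed sizes, of total at most $j$. A permutation fixes such a tuple only if the subsets are unions of its cycles. Hence $\chi_\nu(C_m)=O(n^{\lfloor j/m\rfloor})$, and $\nu$ contributes
\[ O\bigl(n^{3\lfloor j/2\rfloor+\lfloor j/3\rfloor-2j}\bigr). \]
The exponent is an integer, and is at most $-j/6$, so it is at most $-1$.

The partitions with $\nu_1,\nu'_1\leq n-13$ remain. By \eqref{eq;FL} and Stirling's formula, $\chi(C_2)=O(n^{1/4}\chi(1)^{1/2})$ and $\chi(C_3)=O(n^{1/3}\chi(1)^{1/3})$, uniformly in $\chi$. Each term is thus $O(n^{13/12}\chi(1)^{-1/6})$. By \eqref{eq;LS} with $A=13$ and $s=1/6$, their sum is $O(n^{-13/12})$.
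\end{proof}

\begin{prop}\label{prop;count}
As $g\to\infty$,
\[ s_g(\Delta_0)=\frac{2\sqrt6}{\pi}\left(\frac{12(g-1)}{e}\right)^{2g-2}\bigl(1+O(1/g)\bigr). \]
\end{prop}

\begin{proof}
Put $k=g-1$, $n=12k$, and $t_k=T_n/n!$. For fixed $m$, Stirling's formula gives $|C_m|=\sqrt m\,(n/e)^{n(1-1/m)}(1+O(1/n))$. By \eqref{eq;frobenius} and Lemma \ref{lem;charactersum},
\begin{equation}\label{eq;tk}
t_k=\frac{|C_2|^3|C_3|}{(n!)^2}\bigl(2+O(1/n)\bigr)=\frac{2\sqrt6}{\pi n}\Bigl(\frac ne\Bigr)^{n/6}\bigl(1+O(1/n)\bigr).
\end{equation}

An intransitive action counted by $T_n$ is a disjoint union of two actions of the same kind, on sets whose sizes are positive multiples of $12$. Therefore
\[ 0\leq t_k-\frac{U_n}{n!}\leq\sum_{i=1}^{k-1}t_i\,t_{k-i}. \]
By \eqref{eq;tk}, there is a constant $M$ such that, for large $k$ and $1\leq i\leq k-1$,
\[ \frac{t_i\,t_{k-i}}{t_k}\leq M\,\frac{k}{i(k-i)}\left(\frac{i^i(k-i)^{k-i}}{k^k}\right)^2\leq 2M\binom ki^{-2}\leq\frac{2M}{k^2}. \]
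The middle inequality uses the fact that $\binom ki i^i(k-i)^{k-i}$ is one term in the binomial expansion of $k^k$. So $U_n/n!=t_k(1+O(1/k))$. Since $s_g(\Delta_0)=n\,U_n/n!$, the result follows from \eqref{eq;tk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo;asymptotic}]
Theorem \ref{theo;exact} and Corollary \ref{coro;others} give $h_g\leq B_g(12(g-1))$, which is the first assertion. Let $\Delta$ be neither a triangle group nor isomorphic to $\Delta_0$. By Corollary \ref{coro;others} and Proposition \ref{prop;count},
\[ \frac{s_g(\Delta)}{s_g(\Delta_0)}\leq\Bigl(\frac23\Bigr)^{2g-2}e^{O(\sqrt g)}, \]
uniformly in $\Delta$. This is less than $1$ for large $g$. Then $h_g=s_g(\Delta_0)$ by Theorem \ref{theo;exact}, and Proposition \ref{prop;count} gives the asymptotic formula.
\end{proof}

\begin{remark}
The proof also shows that, for large $g$, any $\phi$ with $h(\phi)=h_g$ has $\Delta_\phi\simeq\Delta_0$. The differential induced on the sphere $X/\Delta_\phi$ then has four simple poles and no zero. Thus $\phi$ induces an affine Anosov map of the flat torus that double covers this sphere, and its stretch factor is a unit in a real quadratic field. By the next section, the same holds for $g=2$.
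\end{remark}

\section{Explicit computation in genus two}

In this section we prove Theorem \ref{theo;genustwo}, by computing $s_2(\Delta_0)$ and then bounding $s_2(\Delta)$ for the other signatures. For $\sigma\in\frakS_n$, let $R(\sigma)$ be the number of pairs $(a,b)\in C_2\times C_2$ with $ab=\sigma$. The following formula is elementary and well known.

\begin{lemma}\label{lem;involutions}
One has $R(\sigma)=0$ unless $\sigma$ has an even number $2k_j$ of cycles of each length $j$. In that case $R(\sigma)=\prod_j(2k_j-1)!!\;j^{k_j}$, where $(-1)!!=1$.
\end{lemma}

\begin{proof}
We count the involutions $a$ that invert $\sigma$, and such that neither $a$ nor $a\sigma$ has a fixed point. Suppose that $a$ preserves a cycle of $\sigma$. Identify this cycle with $\bbZ/j$, so that $\sigma(i)=i+1$. Then $a(i)=k-i$ and $a\sigma(i)=k-1-i$ for some integer $k$, and one of these two maps has a fixed point. So $a$ must match the cycles in pairs of equal length. Conversely, any such matching is allowed, and there are $j$ ways to define $a$ on a pair of $j$-cycles.
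\end{proof}

For the signature $(0;2,2,2,m)$, the presentation of the group gives
\begin{equation}\label{eq;ribbon}
T_n=\sum_{(c,d)\in C_2\times C_m}R(cd).
\end{equation}

\begin{prop}\label{prop;138}
One has $s_2(\Delta_0)=138$.
\end{prop}

\begin{proof}
Here $n=12$. Every orbit has size divisible by $12$, so $U_{12}=T_{12}$.

A pair $(c,d)\in C_2\times C_3$ amounts to a trivalent graph $\Gamma$ with four vertices and labeled half-edges, together with a cyclic order at each vertex. Loops, multiple edges and disconnected graphs are allowed. The cycles of $cd$ are the faces of this ribbon graph. Let $\Aut(\Gamma)$ be the automorphism group of the abstract graph, acting on half-edges. By \eqref{eq;transitive} and \eqref{eq;ribbon},
\[ s_2(\Delta_0)=\sum_\Gamma\frac{12}{|\Aut(\Gamma)|}\sum_\rho R(\rho), \]
where $\rho$ ranges over the $16$ choices of cyclic orders on $\Gamma$, and $R(\rho)$ is the value of $R$ on the corresponding face permutation.

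There are eight graphs. Five are connected:
\begin{itemize}
\item $\Gamma_1$, the complete graph;
\item $\Gamma_2$, a square with two opposite sides doubled;
\item $\Gamma_3$, a triangle with one side doubled, and the opposite vertex joined by an edge to a loop;
\item $\Gamma_4$, a path of three edges, with the middle one doubled and a loop at each end;
\item $\Gamma_5$, a tripod with a loop at each end.
\end{itemize}
The other three are unions of two trivalent graphs on two vertices, namely the theta graph $\Theta$ and the dumbbell $D$. Tracing the faces gives the table below, in which $k\times(\cdots)$ means that $k$ choices of $\rho$ have the indicated face lengths.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|c}
$\Gamma$ & $|\Aut(\Gamma)|$ & face lengths & contribution\\ \hline
$\Gamma_1$ & $24$ & $2\times(3^4),\ \ 8\times(3,9),\ \ 6\times(4,8)$ & $27$\\
$\Gamma_2$ & $16$ & $4\times(2^2,4^2),\ \ 8\times(2,10),\ \ 4\times(6^2)$ & $42$\\
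$\Gamma_3$ & $8$ & $8\times(1,2,3,6),\ \ 8\times(1,11)$ & $0$\\
$\Gamma_4$ & $16$ & $8\times(1^2,2,8),\ \ 8\times(1^2,5^2)$ & $30$\\
$\Gamma_5$ & $48$ & $16\times(1^3,9)$ & $0$\\
$\Theta\sqcup\Theta$ & $288$ & $4\times(2^6),\ \ 8\times(2^3,6),\ \ 4\times(6^2)$ & $21$\\
$\Theta\sqcup D$ & $96$ & $8\times(1^2,2^3,4),\ \ 8\times(1^2,4,6)$ & $0$\\
$D\sqcup D$ & $128$ & $16\times(1^4,4^2)$ & $18$
\end{tabular}
\end{center}

The list of graphs is complete, since $\sum_\Gamma 12\cdot16/|\Aut(\Gamma)|=385/6=|C_2||C_3|/11!$. By Lemma \ref{lem;involutions}, $R$ takes the values $27$, $8$, $6$, $5$, $120$, $12$ on the types $(3^4)$, $(2^2,4^2)$, $(6^2)$, $(1^2,5^2)$, $(2^6)$, $(1^4,4^2)$ respectively, and vanishes on the other types in the table. This gives the last column, whose sum is $138$.
\end{proof}

\begin{lemma}\label{lem;121}
If $\Delta$ is neither a triangle group nor isomorphic to $\Delta_0$, then $s_2(\Delta)\leq121$.
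\end{lemma}

\begin{proof}
We may assume that $n=2/\mu$ is an integer divisible by each $m_i$. If $\mu\geq1/2$, then $n\leq4$, and Lemma \ref{lem;uniform} gives $s_2(\Delta)\leq B_2(4)=20\sqrt{24}<98$. If $\mu<1/2$, Lemma \ref{lem;signatures} leaves three signatures: $(0;2,2,2,6)$ and $(0;2,2,3,3)$, with $n=6$, and $(0;2,2,2,4)$, with $n=8$.

In $\frakS_6$ one has $|C_2|=15$ and $|C_3|=40$. A homomorphism is determined by the images of three of the four generators. So \eqref{eq;transitive} gives the bounds $15^3/5!<29$ and $15^2\cdot40/5!=75$ in the first two cases.

In $\frakS_8$ one has $|C_2|=105$ and $|C_4|=1260$. Fix $d\in C_4$, and let $c\in C_2$, so that $cd\neq1$. By Lemma \ref{lem;involutions}, $R(cd)$ equals $4$, $3$, $12$, $6$ when $cd$ has type $(4^2)$, $(1^2,3^2)$, $(2^4)$, $(1^4,2^2)$ respectively, and is $0$ otherwise. In the last two cases $cd$ is an involution, so $c$ inverts $d$. Exactly eight elements of $C_2$ invert $d$: four that exchange its two cycles, and four that preserve them. Hence $\sum_cR(cd)\leq97\cdot4+8\cdot12=484$. By \eqref{eq;transitive} and \eqref{eq;ribbon}, $s_2(\Delta)\leq1260\cdot484/7!=121$.
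\end{proof}

\begin{proof}[Proof of Theorem \ref{theo;genustwo}]
By Proposition \ref{prop;138} and Lemma \ref{lem;121}, the maximum in Theorem \ref{theo;exact} for $g=2$ is attained by $\Delta_0$, and equals $138$.
\end{proof}

\end{document}
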